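\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{{\mathbb P}}
\newcommand\C{{\mathbb C}}
\newcommand\GG{{\mathbb G}}
\newcommand\F{{\mathcal F}}
\newcommand\bw{{\textstyle\bigwedge}}

\begin{document}
\title{Twenty incident planes and two short arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the largest finite complete family of incident
planes in $\PP^5$ has $20$ members. The completeness of the twenty planes of
Donten-Bury, van Geemen, Kapustka, Kapustka and Wi\'sniewski is read off from
the cofactors of a $3\times3$ matrix. Next, we derive O'Grady's upper bound,
in the form $20=42-2\cdot11$, from the Gorenstein property of the
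Grassmannian. No EPW sextic and no computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{family of incident planes} is a set of planes in the complex
projective space $\PP^5$, any two of which meet. It is \emph{complete} if it
contains every plane that meets all its members. Morin \cite{Mo} classified
the irreducible complete families of positive dimension and left the finite
ones open. Finite examples with $10$ and $13$ members are due to Dolgachev and
Markushevich \cite{DM}. O'Grady \cite{OG} showed that all cardinalities from
$10$ to $16$ occur and that none exceeds $20$. The maximum was determined by
Donten-Bury, van Geemen, G.~Kapustka, M.~Kapustka and Wi\'sniewski
\cite[Thm.~1.2]{DGKKW}, whose theorem is the subject of this paper.

\begin{thm}\label{main}
There is a complete family of $20$ incident planes in $\PP^5$, and no finite
complete family of incident planes in $\PP^5$ has more than $20$ members.
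\end{thm}

In \cite[\S2.3]{DGKKW} the twenty planes are found on a sextic fourfold, the
image of the Hilbert square of a $K3$ surface. To prove completeness, the
authors identify this fourfold with an EPW sextic by factoring a
$10\times10$ determinant, and decompose its singular locus into $60$ planes
with Magma. By a result of O'Grady, a plane meeting the twenty is one of
these $60$, and the other $40$ are then excluded. Kapustka and Verra
\cite{KV} later obtained the family from the quadrics through the ten lines
of a quintic Del Pezzo surface, and proved its uniqueness. Their work rests
on the study of singular threefolds of bidegree $(2,2)$ in $\PP^2\times\PP^2$.

The upper bound is quoted in \cite{DGKKW} from \cite[\S4]{OG}. There a plane
sextic curve is attached to a member of the family, and the other members are
counted by analysing the singularities of this curve, with the help of results
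from O'Grady's theory of EPW sextics. A second proof, by excess intersection
and under smoothness assumptions, is given in \cite[\S3]{KV}.

We prove both halves of Theorem \ref{main} directly. The twenty planes are
those of \cite{DGKKW}, where their pairwise incidence is also checked by hand;
we use only their definition. What we contribute are the arguments for
completeness and for the bound. The results of \cite{DGKKW} on holomorphic
symplectic fourfolds are neither used nor reproved.

The paper is organized in two independent parts. In Section \ref{planes} we
write a plane meeting the twenty as the graph of a $3\times3$ matrix. The
incidence conditions say that each cofactor of this matrix equals the
corresponding entry up to a known sign, and these equations are solved in a
few lines. In Section \ref{bound} we place a finite complete family in a
linear section of length $42$ of the Grassmannian. If the family has more than
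$12$ members, we find a symmetric form on the $42$-dimensional ring of this
section whose rank is at least $2\cdot11$ and whose corank is at least the
number of planes.

The section of length $42$ already occurs in \cite[Lem.~4.3]{OG}, where it
serves to find a reduced sextic curve. The duality that we apply to it is the
one behind the Cayley--Bacharach theorem (see \cite{DGO}), and the idea of
regarding linear forms as an isotropic subspace comes from the theory of
self-associated points (see \cite{EP}).

\medskip
\noindent{\bf Notation.}\par\smallskip
\begin{tabular}{ll}
$V$ & the space $\C^6$, with coordinates $Z_0,\dots,Z_5$\\
$W$ & a $3$-dimensional subspace of $V$, identified with a plane in $\PP^5$\\
$\GG\subset\PP(\bw^3V)$ & the Grassmannian of planes, of dimension $9$\\
$E$ & the group of $\epsilon\in\{\pm1\}^3$ with
      $\epsilon_1\epsilon_2\epsilon_3=1$, of order $4$
\end{tabular}

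\section{A complete family of twenty planes}\label{planes}
In this section we prove the first half of Theorem \ref{main}, using only
linear algebra.

\subsection{The family $\F_0$}
Every pair of elements of $\{0,\dots,5\}$ occurs in exactly one of the five
partitions
\begin{equation}\label{partitions}
\begin{gathered}
(01)(23)(45),\qquad (02)(14)(35),\qquad (03)(15)(24),\\
(04)(13)(25),\qquad (05)(12)(34).
\end{gathered}
\end{equation}
View the pairs as edges of a graph. The union of two of these partitions is a
disjoint union of even cycles of length at least $4$ on six vertices, so it is
a hexagon.

Let $\F_0$ consist of the $5\cdot4=20$ distinct planes
\[
Z_i=\epsilon_1Z_j,\qquad Z_k=\epsilon_2Z_l,\qquad Z_m=\epsilon_3Z_n,
\]
where $(ij)(kl)(mn)$ is in the list \eqref{partitions} and $\epsilon\in E$.
Reordering the pairs, or the indices within a pair, does not change the four
planes attached to a partition.

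\begin{lemm}\label{incident}
Any two planes of $\F_0$ meet.
\end{lemm}

\begin{proof}
If the planes come from different partitions, their six equations identify
neighbouring coordinates around a hexagon, up to signs whose product is $1$.
So there is a non-zero solution. If they come from the same partition, their
signs differ in an even number of places, hence agree for some pair $(ij)$.
Then there is a non-zero solution supported on $\{i,j\}$.
\end{proof}

\subsection{The family $\F_0$ is complete}
We write $\operatorname{Cof}M$ for the matrix of cofactors of a $3\times3$
matrix $M$, so that $\operatorname{Cof}M=(M^t)^{-1}$ when $\det M=1$. With
$\langle M,P\rangle=\sum m_{ij}p_{ij}$, multilinearity of the determinant gives
\begin{equation}\label{det}
\det(M-P)=\det M-\langle\operatorname{Cof}M,P\rangle
+\langle M,\operatorname{Cof}P\rangle-\det P.
\end{equation}
The functions $1,\epsilon_1,\epsilon_2,\epsilon_3$ are the four characters of
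$E$. In particular they are linearly independent, and the last three have
average zero.

\begin{prop}\label{complete}
A plane $W$ that meets all planes of $\F_0$ belongs to $\F_0$.
\end{prop}

\begin{proof}
Some three of the coordinates are linearly independent on $W$. Call them
$x_1,x_2,x_3$, and call a pair of coordinates \emph{mixed} if it contains
exactly one of these. There are nine mixed pairs, and each of the five
partitions contains one or three of them. So exactly two partitions consist of
mixed pairs. In the hexagon that they form, let $y_i$ be the vertex opposite
to $x_i$. With indices modulo $3$, the five partitions are now
\begin{align}
&(y_1\,x_{1+s})(y_2\,x_{2+s})(y_3\,x_{3+s}), && s=\pm1,\label{first}\\
&(y_i\,x_i)(x_k\,x_j)(y_j\,y_k), && \{i,j,k\}=\{1,2,3\}.\label{second}
\end{align}
The plane $W$ has equations $y=Mx$ for a matrix $M=(m_{ij})$. Put
$C=(c_{ij})=\operatorname{Cof}M$.

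The eight planes attached to \eqref{first} have equations $y=Px$, where the
non-zero entries of $P$ are $p_{i,i+s}=\epsilon_i$. Such a matrix $P$ is
orthogonal of determinant $1$, so $\operatorname{Cof}P=P$. Since $W$ meets
these planes, \eqref{det} gives
\[
0=\det(M-P)=\det M-1+\sum_{i=1}^3\epsilon_i\,(m_{i,i+s}-c_{i,i+s})
\]
for all $\epsilon\in E$ and $s=\pm1$. By independence of the characters,
\begin{equation}\label{off}
\det M=1,\qquad c_{ij}=m_{ij}\quad(i\neq j).
\end{equation}

The planes attached to \eqref{second} have equations $y_i=\epsilon_1x_i$,
$x_k=\epsilon_2x_j$, $y_j=\epsilon_3y_k$. Substituting $y=Mx$ and
$x_k=\epsilon_2x_j$ leaves two linear equations in $x_i,x_j$. They have a
non-zero solution, so
\[
\det\begin{pmatrix}
m_{ii}-\epsilon_1 & m_{ij}+\epsilon_2m_{ik}\\
m_{ji}-\epsilon_3m_{ki} &
m_{jj}+\epsilon_2m_{jk}-\epsilon_3m_{kj}-\epsilon_1m_{kk}
\end{pmatrix}=0 .
\]
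Averaging over $E$ we get $m_{ii}m_{jj}-m_{ij}m_{ji}+m_{kk}=0$, that is,
\begin{equation}\label{diag}
c_{kk}=-m_{kk}\qquad(k=1,2,3).
\end{equation}

As $\det M=1$, we also have $M=\operatorname{Cof}C$. By \eqref{off} and
\eqref{diag},
\[
m_{kk}=c_{ii}c_{jj}-c_{ij}c_{ji}=m_{ii}m_{jj}-m_{ij}m_{ji}=-m_{kk}.
\]
Thus the diagonal of $M$ is zero and $m_{ij}m_{ji}=0$ for all $i,j$. Moreover
$C=M$, so $MM^t=I$. One of the two terms in
\[
1=\det M=m_{12}m_{23}m_{31}+m_{21}m_{32}m_{13}
\]
is non-zero, and then all three factors of the other term vanish. The three
remaining entries have product $1$, and they are $\pm1$ because $MM^t=I$.
Hence $M$ is one of the eight matrices $P$, and $W\in\F_0$.
\end{proof}

\section{The upper bound}\label{bound}
In this section $\F$ is an arbitrary finite complete family of incident
planes, and we show that $|\F|\le20$.

\subsection{The Grassmannian $\GG$}
We need two classical facts on the homogeneous coordinate ring
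$R=\bigoplus R_d$ of $\GG$. First, $R$ is Gorenstein, in particular
Cohen--Macaulay, of dimension $10$ (see \cite[\S7.3]{BH}). Second, $R_d$ is
the irreducible representation of $SL_6$ with highest weight $(d,d,d,0,0,0)$,
so that
\[
\dim R_d=\tfrac1{8640}(d+1)(d+2)^2(d+3)^3(d+4)^2(d+5)
\]
(see \cite[\S15.4 and Thm.~6.3]{FH}). The first values are
$1,20,175,980,4116$, and the Hilbert series is
\begin{equation}\label{hilbert}
\sum_{d\ge0}(\dim R_d)\,z^d=\frac{1+10z+20z^2+10z^3+z^4}{(1-z)^{10}}.
\end{equation}

Fix an isomorphism $\bw^6V\cong\C$. The wedge product is then a symplectic
form on $\bw^3V$, and two planes meet exactly when their Pl\"ucker vectors are
orthogonal. As in \cite[Claim~3.2]{OG}, choose a Lagrangian subspace
$A\subset\bw^3V$, of dimension $10$, containing the isotropic subspace spanned
by $\F$. A plane in $\GG\cap\PP(A)$ meets every member of $\F$. So, by
completeness, we have an equality of sets
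\[
\F=\GG\cap\PP(A).
\]
As this set is finite, B\'ezout's inequality \cite[Ex.~8.4.2]{Fu} shows that
\begin{equation}\label{bezout}
\text{a subvariety of $\GG$ of degree $d$ contains at most $d$ members
of $\F$.}
\end{equation}

\subsection{The quadrics containing $\GG$}
We first show that a large family has no infinitesimal symmetries, and then
translate this into a statement on quadrics.

\begin{lemm}\label{scalar}
If $|\F|>12$, then an endomorphism $T$ of $V$ with $TW\subset W$ for all
$W\in\F$ is scalar.
\end{lemm}

\begin{proof}
Suppose not. After subtracting an eigenvalue, $T$ is singular and non-zero.
Denote its kernel and image by $U,U'$, in such an order that
$1\le\dim U\le3$. Then $\dim U'=6-\dim U$, and the rank formula for $T|_W$
gives
\[
\dim(W\cap U)+\dim(W\cap U')\ge3\qquad(W\in\F).
\]

If $\dim U=1$, then each $W\in\F$ contains $U$ or lies in $U'$. Either
condition defines a copy of $Gr(2,5)$ in $\GG$, of degree $5$. So $|\F|\le10$
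by \eqref{bezout}.

If $\dim U=3$, then each $W\in\F$ meets $U$ or $U'$ in dimension at least $2$.
Either condition defines a cone over the Segre variety $\PP^2\times\PP^2$, of
degree $6$; for $U$ it has vertex $\bw^3U$ and base
$\PP(\bw^2U)\times\PP(V/U)$. So $|\F|\le12$.

If $\dim U=2$, then each $W\in\F$ meets the line $\PP(U)$ or lies in $U'$. The
planes in $\PP(U')=\PP^3$ form a linear space in $\GG$, so at most one member
of $\F$ misses the line. Infinitely many planes contain the line and meet that
member, if there is one. By completeness they all belong to $\F$, which is
finite. Each case thus leads to a contradiction.
\end{proof}

\begin{lemm}\label{quadrics}
If $|\F|>12$, then no non-zero quadratic form on $\bw^3V$ vanishes on both
$\GG$ and $\PP(A)$.
\end{lemm}

\begin{proof}
We recall the classical description of the Pl\"ucker quadrics. Let
$T\in\mathfrak{sl}(V)$ act on the exterior algebra as a derivation. It kills
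$\bw^6V$, so the bilinear form $\alpha\wedge T\beta$ on $\bw^3V$ is symmetric.
The quadratic form $q_T(\alpha)=\alpha\wedge T\alpha$ vanishes at
$\alpha=v_1\wedge v_2\wedge v_3$, since each of its three terms has a repeated
factor. The map $T\mapsto q_T$ is injective because $\mathfrak{sl}(V)$ acts
faithfully on $\bw^3V$. The quadratic forms vanishing on $\GG$ make up a space
of dimension $\binom{21}{2}-\dim R_2=35=\dim\mathfrak{sl}(V)$, so they are
exactly the $q_T$.

If $q_T$ vanishes on $A$, then polarization gives $TA\subset A^\perp=A$. The
connected group $\exp(\C T)$ therefore preserves the finite set
$\GG\cap\PP(A)=\F$, and so fixes each of its points. Hence $TW\subset W$ for
all $W\in\F$. By Lemma \ref{scalar} the traceless endomorphism $T$ is scalar,
so $T=0$.
\end{proof}

\subsection{A linear section of length $42$}
We can now count the planes.

\begin{prop}\label{twenty}
The family $\F$ has at most $20$ members.
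\end{prop}

\begin{proof}
We may assume $|\F|>12$. Let $\ell_0,\dots,\ell_9$ be a general basis of the
space of linear forms vanishing on $A$. This linear system has a finite base
locus on the ninefold $\GG$, so the scheme
$\Gamma=\GG\cap\{\ell_1=\dots=\ell_9=0\}$ is finite. Choose a linear form $t$
that vanishes at no point of $\Gamma$. Then $\ell_1,\dots,\ell_9,t$ is a
homogeneous system of parameters of $R$, hence a regular sequence. Put
\[
B=R/(\ell_1,\dots,\ell_9),\qquad \overline B=B/(t),\qquad D=B/(t-1).
\]
The ring $\overline B$ is Artinian and Gorenstein, and by \eqref{hilbert} its
Hilbert function is $1,10,20,10,1$. So the multiplications
$\overline B_d\times\overline B_{4-d}\to\overline B_4\cong\C$ are perfect
pairings.

The ring $D$ is the affine coordinate ring of $\Gamma$. Since $t$ is not a
zero divisor in $B$, each $B_d$ maps injectively to $D$. The images $D_d$ form
an increasing filtration with $D_{-1}=0$ and associated graded ring
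$\overline B$. In particular
\[
\dim D_1=11,\qquad D=D_4,\qquad \dim D=42.
\]
Let $\tau\colon D\to D/D_3\cong\C$ be the projection. The pairing $\tau(fg)$
on $D$ is non-degenerate: if $f\in D_d\setminus D_{d-1}$, the duality in
$\overline B$ provides $g\in D_{4-d}$ with $fg\notin D_3$.

Consider now the symmetric bilinear form
\[
b(f,g)=\tau(\ell_0fg)\qquad(f,g\in D).
\]
By the non-degeneracy just proved, its radical is $N=\{f\in D:\ell_0f=0\}$.
As $D/\ell_0D$ is the coordinate ring of the finite scheme $\GG\cap\PP(A)$, we
have
\[
\dim N=\dim D/\ell_0D\ge|\F|.
\]
The subspace $D_1$ is totally isotropic for $b$, because
$\ell_0D_1D_1\subset D_3$.

We claim that $D_1\cap N=0$. Let $h$ be a linear form with $\ell_0h=0$ in $D$,
hence in $B_2$. Then there are linear forms $h_1,\dots,h_9$ such that
\[
\ell_0h+\ell_1h_1+\dots+\ell_9h_9
\]
vanishes on $\GG$. This quadratic form also vanishes on $A$, so it is the zero
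polynomial by Lemma \ref{quadrics}. The ideal $(\ell_1,\dots,\ell_9)$ of the
polynomial ring is prime and does not contain $\ell_0$, so it contains $h$.
Thus $h=0$ in $D$, as claimed.

The non-degenerate form induced by $b$ on $D/N$ therefore has a totally
isotropic subspace of dimension $11$. It follows that $\dim D/N\ge22$, and
\[
|\F|\le\dim N\le42-22=20.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{incident} and Proposition \ref{complete}, $\F_0$ is a complete
family of $20$ incident planes. By Proposition \ref{twenty}, no finite
complete family is larger.\qed

\subsection{Final remarks}
Each of the two arguments gives slightly more than was stated.

\begin{rem}
Section \ref{planes} uses nothing about the ground field except that
$2\neq0$. So $\F_0$ is a complete family of twenty incident planes over every
field of characteristic different from $2$.
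\end{rem}

\begin{rem}
The proof of Proposition \ref{twenty} does not require the scheme
$\GG\cap\PP(A)$ to be reduced. When $|\F|>12$, it bounds the length of this
scheme by $20$.
\end{rem}

\end{document}
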